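\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\cof}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
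\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\PII}{\mathrm{PII}}

\title[Covering in inner models with the correct cardinals]{Covering short sequences of ordinals in inner models with the correct cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\delta$ is extendible, or that $\delta$ is strongly compact and there is a proper class of strongly compact cardinals. We show that every inner model which computes the cardinals above $\delta$ correctly has the $\delta$-cover property. Nothing else is assumed about the way the model sits in the universe. As an application we prove, under either large cardinal hypothesis, the conjecture of Caicedo and Veli\v{c}kovi\'c that two models $W\subseteq V$ of Martin's Maximum with the same cardinals have the same $\omega_1$-sequences of ordinals. The proof combines a counting argument in an interval of successor cardinals with a Namba-style game. We do not decide the conjecture in the absence of large cardinals.
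\end{abstract}

\maketitle

\section{Preliminaries}

The following conventions are in force throughout.

\begin{notation}\,
\begin{enumerate}
\item $W$ is an inner model of $\ZFC$, which may occur as a predicate in the axioms of $\ZFC$. Cardinalities, cofinalities and successors are computed in $V$ unless they carry the superscript $W$.
\item For a regular cardinal $\theta$, we put $S^\theta_\omega=\{\alpha<\theta:\cof(\alpha)=\omega\}$.
\item $\sH$ is the structure $(H_\chi^W,\in,\lhd)$, where $\chi$ is a sufficiently large regular cardinal and $\lhd\in W$ is a wellordering of $H_\chi^W$. For $Z\subseteq\sH$, the Skolem hull of $Z$ in $\sH$ is denoted by $\Hull(Z)$. The set $Z$ need not belong to $W$.
\item If $A\prec\sH$, $\eta\in A$ is an infinite cardinal and $d<\eta$, then
\[A[d]=\{f(d): f\in A,\ \dom(f)=\eta\}=\Hull(A\cup\{d\}).\]
\end{enumerate}
\end{notation}

Three standard properties of hulls will be used often.
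\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $Z\in W$, then $\Hull(Z)\in W$ and $|\Hull(Z)|\leq|Z|+\aleph_0$.
\item\label{H2} If $A\prec\sH$ and $\eta\in A$ is an infinite cardinal, then $\Hull(A\cup\eta)=\bigcup_{d<\eta}A[d]$.
\item\label{H3} If $A\prec\sH$, $\mu\subseteq A$ and $A$ is unbounded in $(\mu^+)^W$, then $(\mu^+)^W\subseteq A$.
\end{enumerate}

\begin{definition}
Let $\delta$ be an uncountable regular cardinal.
\begin{enumerate}
\item $W$ is \emph{cardinal correct above $\delta$} if every $W$-cardinal $\mu\geq\delta$ is a cardinal.
\item A set $x\subseteq W$ is \emph{$\delta$-covered} if there is $y\in W$ with $x\subseteq y$ and $|y|<\delta$.
\item $W$ has the \emph{$\delta$-cover property} if every $x\subseteq W$ with $|x|<\delta$ is $\delta$-covered.
\end{enumerate}
\end{definition}

It suffices to check the cover property for sets of ordinals.

The forcings of De Bondt and Veli\v{c}kovi\'c \cite{DV} add cofinal countable sequences to any prescribed set of regular cardinals above $\omega_1$, and they collapse these cardinals. Prikry-type forcings add uncovered countable sequences without collapsing anything, but they tend to destroy forcing axioms and smaller strongly compact cardinals. One expects that, in a universe with enough compactness, a new short sequence always has to be paid for with a cardinal. The following conjecture makes this precise.

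\begin{conjecture}[Caicedo--Veli\v{c}kovi\'c, see {\cite[Conjecture 1]{VialeBSL}} and {\cite[Conjecture 2.1]{GT}}]\label{conj}
If $W\subseteq V$ are models of $\MM$ with the same cardinals, then $W$ and $V$ have the same $\omega_1$-sequences of ordinals.
\end{conjecture}

Viale \cite{VialeCP,VialeBSL} obtained partial results, by restricting the possible changes of cofinality and by imposing further conditions on the pair $W\subseteq V$. For an arbitrary inner model, the difficulty is that covering might fail at a proper class of singular cardinals although no cofinality changes. This is what would happen if $W$ were the target of a cardinal preserving elementary embedding of $V$ (see \cite[Section 2]{GT}). Goldberg \cite[Theorem 6.6]{Goldberg} ruled out such embeddings, assuming a proper class of almost strongly compact cardinals. Our covering theorem (Theorem~\ref{thm:cover}) treats all cardinal correct inner models, and Theorem~\ref{thm:CV} applies it to Conjecture~\ref{conj}.

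\begin{definition}
A regular cardinal $\delta\geq\omega_2$ is \emph{reflecting} if for every regular $\theta\geq\delta$ and every family of fewer than $\delta$ stationary subsets of $S^\theta_\omega$, there is $\beta<\theta$ with $\omega<\cof(\beta)<\delta$ such that every member of the family is stationary in~$\beta$.
\end{definition}

A set $\cX\subseteq[H_\chi]^\omega$ is \emph{projective stationary} if $\{N\in\cX:N\cap\omega_1\in S\}$ is stationary for every stationary $S\subseteq\omega_1$. We rely on the following known results.

\begin{fact}[\cite{Solovay}, \cite{Kanamori}]\label{fact:sc}
Let $\delta$ be strongly compact. Then every $\delta$-complete filter extends to a $\delta$-complete ultrafilter, $\delta$ is reflecting, and $\theta^{<\delta}=\theta$ for every regular $\theta\geq\delta$.
\end{fact}

\begin{fact}[\cite{FMS}, \cite{FengJech}]\label{fact:MM}
Assume $\MM$. Then $2^{\omega_1}=\omega_2$ and $\omega_2$ is reflecting. Moreover, for regular $\chi\geq\omega_2$, every projective stationary subset of $[H_\chi]^\omega$ contains a continuous $\in$-chain of length $\omega_1$.
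\end{fact}

\begin{fact}[{\cite[Theorem 1]{CV}}]\label{fact:CV}
If $V$ and $W$ both satisfy $\BPFA$ and $\omega_2^W=\omega_2$, then every subset of $\omega_1$ belongs to $W$.
\end{fact}

\section{Threads}\label{S.threads}

Even if $W$ does not cover all small sets, reflection provides large sets whose small subsets it does cover. Such sets are the subject of Viale's covering properties \cite{VialeCP}. We obtain them from a partition into stationary sets, by an argument in the tradition of \cite{Solovay} and \cite{FMS}.

\begin{definition}
Let $\delta$ be an uncountable regular cardinal. A set $T\subseteq\sH$ is a \emph{$\delta$-thread} if every subset of $T$ of size less than $\delta$ is $\delta$-covered.
\end{definition}

Finite sets and finite unions of $\delta$-threads are $\delta$-threads. By \ref{H1}, so is the hull of a $\delta$-thread. A countable union of $\delta$-threads need not be one.

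\begin{lemma}[Reflection lemma]\label{lem:refl}
Let $\mu$ be an uncountable cardinal and suppose that $\theta=\mu^+=(\mu^+)^W$. There is an unbounded set $D_\theta\subseteq\theta$ with the following property. If $\delta\leq\theta$ is reflecting and $x\subseteq D_\theta$ has size less than $\delta$, then there are $\beta<\theta$ and $y\in W$ such that
\[|x|\leq\cof(\beta)<\delta,\qquad x\subseteq y,\qquad |y|^W\leq\cof^W(\beta).\]
\end{lemma}

\begin{proof}
Fix in $W$ a sequence of injections $e_\alpha:\alpha\to\mu$, for $\alpha<\theta$. For every $\zeta<\theta$, the map $\alpha\mapsto e_\alpha(\zeta)$ is constant on a stationary subset of $S^\theta_\omega\setminus(\zeta+1)$. There are $\xi<\mu$ and an unbounded set $D_\theta\subseteq\theta$ such that the constant value is $\xi$ for all $\zeta\in D_\theta$. Let $\varphi(\alpha)=e_\alpha^{-1}(\xi)$ when this is defined, and $\varphi(\alpha)=0$ otherwise. Then $\varphi\in W$, and the sets
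\[S_\zeta=\{\alpha\in S^\theta_\omega:\varphi(\alpha)=\zeta\}\qquad(\zeta\in D_\theta)\]
are stationary and pairwise disjoint.

Given $\delta$ and $x$, choose $\beta$ with $\omega<\cof(\beta)<\delta$ in which all $S_\zeta$ with $\zeta\in x$ are stationary. These sets all meet a club in $\beta$ of order type $\cof(\beta)$, so $|x|\leq\cof(\beta)$. They also meet a club $C\in W$ in $\beta$ of order type $\cof^W(\beta)$, so $y=\varphi[C]$ is as required.
\end{proof}

We fix such a set $D_\theta$ for every $\theta$ to which the lemma applies. The next lemma is essentially due to Viale \cite{VialeCP}.

\begin{lemma}\label{lem:cof}
Suppose that $\delta$ is reflecting and that $W$ is cardinal correct above $\delta$. If $\gamma\geq\delta$ is regular in $W$, then $\cof(\gamma)^+\geq\delta$.
\end{lemma}

\begin{proof}
Suppose that $\cof(\gamma)^+<\delta$, and let $\theta=\gamma^+=(\gamma^+)^W$. Pick $\alpha<\theta$ with $|D_\theta\cap\alpha|=\gamma$, and an injection $e:\alpha\to\gamma$ in $W$. As $e[D_\theta\cap\alpha]$ is cofinal in $\gamma$, there is $x\subseteq D_\theta\cap\alpha$ of size $\cof(\gamma)^+$ such that $e[x]$ is cofinal in $\gamma$.

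Let $\beta$ and $y$ be given by the Reflection lemma. Since $\cof(\beta)>\cof(\gamma)$, we have $\cof^W(\beta)\neq\gamma$, and so $\cof^W(\beta)<\gamma$. Then $e[y\cap\alpha]$ belongs to $W$, has size less than $\gamma$ there, and is cofinal in $\gamma$. This contradicts the regularity of $\gamma$ in $W$.
\end{proof}

\begin{corollary}\label{cor:thread}
Suppose that $\delta$ is strongly compact and that $W$ is cardinal correct above $\delta$. Then $D_\theta$ is a $\delta$-thread for every successor cardinal $\theta>\delta$.
\end{corollary}

\begin{proof}
Since $\delta$ is a limit cardinal, Lemma~\ref{lem:cof} shows that $\cof(\beta)<\delta$ implies $\cof^W(\beta)<\delta$. Now apply the Reflection lemma.
\end{proof}

\section{Frames and hulls}\label{S.frames}

This section and the next one take place in the following setting.

\begin{notation}\label{not:main}\,
\begin{enumerate}
\item $\delta$ is strongly compact and $W$ is cardinal correct above $\delta$.
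\item $\kappa\geq\delta$ is a cardinal.
\item $(\delta_\xi:\xi<\kappa^+)$ is a strictly increasing sequence of strongly compact cardinals above $\kappa^+$, and $\rho$ is its supremum.
\item $\Lambda=\rho^{+\kappa}$ and $\Theta=\{\rho^{+\alpha+1}:\alpha\leq\kappa\}$.
\end{enumerate}
\end{notation}

The cardinals $\rho^{+\alpha}$ are the same in $W$ and in $V$. By Fact~\ref{fact:sc}, $\theta^{<\rho}=\theta$ for $\theta\in\Theta$. Since $\cof(\rho)=\kappa^+<\rho$, it follows that
\begin{equation}\label{eq:arith}
\theta^\rho=\theta\qquad\text{for all }\theta\in\Theta.
\end{equation}
Also, a set in $W$ that has size at most $\theta\in\Theta$ has size at most $\theta$ in $W$.

\subsection{Frames}

\,\\
A frame records just enough about the cardinals between $\rho$ and $\Lambda$ to bound the size of its own initial segments.

\begin{definition}
Consider the language with a binary relation symbol $<$, a binary function symbol $e$, and constants $\underline{\zeta}$ for $\zeta<\rho$ and $p_\alpha$ for $\alpha<\kappa$. A \emph{frame} is a structure for this language in which $<$ is a linear order and the following hold:
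\begin{enumerate}[label=(\alph*)]
\item every element below $p_0$ is the value of some constant $\underline{\zeta}$,
\item for every limit $\alpha<\kappa$, every element below $p_\alpha$ is below $p_{\alpha'}$ for some $\alpha'<\alpha$,
\item if $u<p_{\alpha+1}$, then $v\mapsto e(u,v)$ is an injection of $\{v:v<u\}$ into $\{v:v<p_\alpha\}$.
\end{enumerate}
\end{definition}

Frames need not be wellfounded. Every substructure of a frame is a frame. A structure all of whose finitely generated substructures are frames is itself a frame.

\begin{lemma}[Size lemma]\label{lem:size}
In every frame, there are at most $\rho^{+\alpha}$ elements below~$p_\alpha$.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$. The case $\alpha=0$ follows from (a) and the limit case from (b). By (c), every element below $p_{\alpha+1}$ has at most $\rho^{+\alpha}$ predecessors, and a linear order with this property has size at most $\rho^{+\alpha+1}$.
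\end{proof}

\begin{notation}\label{not:frame}
Let $\fA\in W$ be the frame with universe $\Lambda$, ordered by $\in$, in which $\underline{\zeta}=\zeta$ and $p_\alpha=\rho^{+\alpha}$, and in which $e(u,\cdot){\restriction}u$ is the $\lhd$-least bijection from $u$ to $|u|^W$. The remaining values of $e$ are $0$.

Let $\cY$ be the set of all $y\in W$ of size $\rho$ that are universes of substructures of~$\fA$. For $y\in\cY$, let $c_y:y\to\otp(y)$ be the order isomorphism, and let $\bar y$ be the frame on $\otp(y)$ that makes $c_y$ an isomorphism of frames. For $y\subseteq z$ in $\cY$, let
\[m_{yz}=c_z\circ c_y^{-1}:\bar y\to\bar z.\]
\end{notation}

Note that $\fA$ and $\cY$ are definable in $\sH$ from $\kappa$ and $\rho$, that $m_{yz}$ is an embedding of frames, and that $\bar y$ and $m_{yz}$ belong to $H^W_{\rho^+}$.

\subsection{The hulls $G_F$}

\,\\
We next form a hull that is unbounded in all members of $\Theta$ at once. It is a directed union of threads, but we do not claim that it is a thread.

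\begin{definition}
For finite $F\subseteq\Theta$, let
\[G_F=\Hull\Big(\{\kappa,\rho\}\cup D_{\rho^+}\cup\bigcup_{\theta\in F}D_\theta\Big).\]
Let $G\prec\sH$ be the union of all $G_F$.
\end{definition}

There are $\kappa$ many sets $F$. By Corollary~\ref{cor:thread}, every $G_F$ is a $\delta$-thread and also a $\delta_\xi$-thread for every $\xi<\kappa^+$.

\begin{lemma}\label{lem:big}\,
\begin{enumerate}
\item\label{big1} $H^W_{\rho^+}\subseteq\Hull(G_\emptyset\cup\rho)$.
\item\label{big2} Every $w\in W$ with $w\subseteq\Lambda$ and $|w|\leq\rho$ is a subset of some member of $\cY\cap G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:arith}, $G_\emptyset$ contains a bijection between $\rho^+$ and $H^W_{\rho^+}$. By \ref{H3}, we have $\rho^+\subseteq\Hull(G_\emptyset\cup\rho)$. This gives (\ref{big1}).

For (\ref{big2}), an induction using \ref{H3} shows that $\Lambda^+\subseteq\Hull(G\cup\rho)$. By \eqref{eq:arith}, $G$ contains a surjection from $\Lambda^+$ onto $([\Lambda]^{\leq\rho})^W$. So by \ref{H2} there is a function $f:\rho\to([\Lambda]^{\leq\rho})^W$ in $G$ with $w\in\ran(f)$. The substructure of $\fA$ generated by $\bigcup\ran(f)$ is as required.
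\end{proof}

The next lemma says that, below $\rho$, boundedly many ordinals generate $G$ over $G_\emptyset$. It plays the role of Silver's finest partition for an indecomposable ultrafilter \cite{Silver}.

\begin{lemma}[Bounding lemma]\label{lem:bound}
There is $\xi<\kappa^+$ such that
\[G\cap H^W_{\rho^+}\subseteq\Hull(G_\emptyset\cup\delta_\xi).\]
\end{lemma}

\begin{proof}
We first claim that for every $F$ there is $\xi_F<\kappa^+$ with $G_F\cap\rho\subseteq\Hull(G_\emptyset\cup\delta_{\xi_F})$. If not, choose
\[\zeta_\xi\in(G_F\cap\rho)\setminus\Hull(G_\emptyset\cup\delta_\xi)\]
for every $\xi<\kappa^+$. As $G_F$ is a $\delta_0$-thread and $\kappa^+<\delta_0$, there is $w\in W$ with $|w|<\delta_0$ and $\{\zeta_\xi:\xi<\kappa^+\}\subseteq w\subseteq\rho$. By Lemma~\ref{lem:big}(\ref{big1}), $w\in\Hull(G_\emptyset\cup\delta_\xi)$ for some~$\xi$. Since $|w|^W<\delta_0\leq\delta_\xi$, the set $w$ is also a subset of this hull. This contradicts the choice of $\zeta_\xi$.

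Let $\xi=\sup_F\xi_F<\kappa^+$, so that $G\cap\rho\subseteq\Hull(G_\emptyset\cup\delta_\xi)$. Let $h\in G_\emptyset$ be a bijection from $H^W_{\rho^+}$ to $\rho^+$. Given $o\in G\cap H^W_{\rho^+}$, pick $\alpha\in D_{\rho^+}$ above $h(o)$, and an injection $g:\alpha\to\rho$ in $G_\emptyset$. Then $g(h(o))\in G\cap\rho$, and hence $o\in\Hull(G_\emptyset\cup\delta_\xi)$.
\end{proof}

\begin{notation}
Fix $\xi$ as in the Bounding lemma, and put
\[\eta=\delta_\xi,\qquad\delta'=\delta_{\xi+1},\qquad A=\Hull(G_\emptyset\cup\{\eta\}).\]
\end{notation}

Then $\kappa<\eta$ and $2^\eta<\delta'<\rho$. The hull $A$ is a $\delta$-thread, and by \ref{H2},
\begin{equation}\label{eq:gen}
G\cap H^W_{\rho^+}\subseteq\bigcup_{d<\eta}A[d].
\end{equation}

\begin{lemma}\label{lem:uf}
For every finite $F\subseteq\Theta$ there are a $\delta'$-complete ultrafilter $\cU$ on $\cY\cap G$ and a finite $F'\subseteq\Theta$ such that:
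\begin{enumerate}
\item for every $y\in\cY\cap G_F$, the set $\{z\in\cY\cap G:y\subseteq z\}$ belongs to $\cU$,
\item $\cY\cap G_{F'}\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\subseteq\cY\cap G_F$ have size less than $\delta'$. As $G_F$ is a $\delta'$-thread, there is $w\in W$ with $x\subseteq w\subseteq\cY$ and $|w|<\delta'$. By Lemma~\ref{lem:big}(\ref{big2}), $\bigcup w$ is a subset of some $z\in\cY\cap G$. So the sets in (1) generate a proper $\delta'$-complete filter. Extend it to a $\delta'$-complete ultrafilter $\cU$. Then (2) holds for some $F'$ because $\kappa<\delta'$.
\end{proof}

\section{The cover property}\label{S.cover}

We will show that $\kappa\subseteq A$. Otherwise, let $\nu$ be the first ordinal missing from $A$. Seen from $A$, the ordinal $\nu+2$ looks like an ordinal below $\nu$. So small pieces of $\rho^{+\nu+2}$ look like pieces of cardinals below $\rho^{+\nu}$. We glue these local pictures together and find that $\rho^{+\nu+2}$ has size at most $\rho^{+\nu+1}$.

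The idea of using a strongly compact cardinal just below such an interval comes from Goldberg's treatment of cardinal preserving embeddings \cite{Goldberg}. The gluing resembles the construction of a branch through a narrow system in \cite{MagidorShelah}. Unlike in \cite{Goldberg}, there is no embedding of $V$ into $W$ here, and $A$ only measures sets from $W$.

\begin{proposition}\label{prop:main}
In the setting of Notation~\ref{not:main}, we have $\kappa\subseteq A$.
\end{proposition}

\begin{proof}
Suppose not. Let $\nu=\min(\kappa\setminus A)$, and let $\nu^*\leq\kappa$ be the least ordinal in $A$ above~$\nu$. Then $A\cap\nu^*=\nu$. Since $A$ is closed under predecessors, $\nu^*$ is a limit ordinal, so $\nu+2<\nu^*$. Put
\[\theta=\rho^{+\nu+2}\in\Theta.\]

Apply Lemma~\ref{lem:uf} to $\{\theta\}$ to get an ultrafilter $\cU_1$ and a set $F_1$ with $\cY\cap G_{F_1}\in\cU_1$. Apply it again to $F_1$ to get $\cU_2$. Below, ``most $y$'' refers to $\cU_1$ and ``most $z$'' to $\cU_2$. A statement holds for ``most $(y,z)$'' if for most $y$, it holds for most $z$. This defines a $\delta'$-complete ultrafilter on pairs.

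For $\zeta\in D_\theta$, the substructure of $\fA$ generated by $\zeta$ belongs to $\cY\cap G_{\{\theta\}}$. Hence
\[\zeta\in y\subseteq z\qquad\text{for most }(y,z).\]

\medskip
\noindent\underline{Step 1}: a single generator.
For $\zeta\in D_\theta$ and $y,z\in\cY\cap G$ with $\zeta\in y\subseteq z$, consider the objects
\begin{equation}\label{eq:objects}
\nu,\quad\bar y,\quad\bar z,\quad m_{yz},\quad c_y(\zeta),\quad c_z(\zeta).
\end{equation}
The first is an ordinal below $\eta$, and the others lie in $G\cap H^W_{\rho^+}$. By \eqref{eq:gen} and \ref{H2}, there is $d<\eta$ such that all six belong to $A[d]$. Since $\eta<\delta'$, for each $\zeta$ one $d$ works for most $(y,z)$. Since $\theta$ is regular, there are $d<\eta$ and $D'\subseteq D_\theta$ of size $\theta$ such that for every $\zeta\in D'$, the objects \eqref{eq:objects} belong to $A[d]$ for most $(y,z)$.

For every $o\in A[d]$, choose once and for all a function $f_o\in A$ with domain $\eta$ and $f_o(d)=o$. For $t<\eta$ we write
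\[o^t=f_o(t).\]
Choose also $b\in A$ with $b:\eta\to\nu^*$ and $b(d)=\nu+2$. Note that
\begin{equation}\label{eq:b}
b(t)\in A\cap\nu^*=\nu\qquad\text{for all }t\in A\cap\eta.
\end{equation}

\medskip
\noindent\underline{Step 2}: a single set of indices.
When the objects \eqref{eq:objects} belong to $A[d]$, let $P(\zeta,y,z)$ be the set of all $t<\eta$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\bar y^t$ and $\bar z^t$ are frames and $m_{yz}^t$ is an embedding of $\bar y^t$ into $\bar z^t$,
\item $c_y(\zeta)^t$ is an element of $\bar y^t$ that lies below $p_{b(t)}$,
\item $m_{yz}^t\big(c_y(\zeta)^t\big)=c_z(\zeta)^t$.
\end{enumerate}
This set is definable in $\sH$ from parameters in $A$, so it belongs to $A$. It contains $d$, because $\zeta<\rho^{+\nu+2}$.

There are only $2^\eta<\delta'$ subsets of $\eta$. As in Step 1, we therefore find $P\in A$ with $d\in P$, and $D''\subseteq D'$ of size $\theta$, such that for every $\zeta\in D''$,
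\begin{equation}\label{eq:P}
P(\zeta,y,z)=P\qquad\text{for most }(y,z).
\end{equation}
Let $I=P\cap A$.

\medskip
\noindent\underline{Step 3}: gluing.
Fix $t\in I$. By \eqref{eq:P}, $\bar z^t$ is a frame for most $z$, so we can form the ultraproduct
\[M^*_t=\prod_z\bar z^t\,/\,\cU_2.\]
For $\zeta\in D''$, let $\zeta_t\in M^*_t$ be the class of the map $z\mapsto c_z(\zeta)^t$. By \eqref{eq:P}, this map is defined and takes its value in $\bar z^t$ for most $z$. Let $M_t$ be the substructure of $M_t^*$ generated by $\{\zeta_t:\zeta\in D''\}$.

We claim that $M_t$ is a frame in which every $\zeta_t$ lies below $p_{b(t)}$. Let $s\subseteq D''$ be finite and nonempty. By \eqref{eq:P} there is one $y$ such that for most $z$, we have $P(\zeta,y,z)=P$ for all $\zeta\in s$. By (i), the map
\[u\mapsto\big[z\mapsto m_{yz}^t(u)\big]_{\cU_2}\]
is an embedding of the frame $\bar y^t$ into $M^*_t$. By (iii), it sends $c_y(\zeta)^t$ to $\zeta_t$ for every $\zeta\in s$. So the substructure generated by $\{\zeta_t:\zeta\in s\}$ is a frame, and by (ii) these elements lie below $p_{b(t)}$. The claim follows.

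By the Size lemma and \eqref{eq:b}, we conclude that
\begin{equation}\label{eq:small}
|\{\zeta_t:\zeta\in D''\}|\leq\rho^{+b(t)}\leq\rho^{+\nu}\qquad\text{for all }t\in I.
\end{equation}

\medskip
\noindent\underline{Step 4}: counting.
We check that the map $\zeta\mapsto(\zeta_t:t\in I)$ is injective on $D''$. Let $\zeta\neq\zeta'$ belong to $D''$. For most $z$, the ordinals $c_z(\zeta)$ and $c_z(\zeta')$ are distinct elements of $A[d]$. For such $z$, the set
\[Q(z)=\{t\in P:c_z(\zeta)^t\neq c_z(\zeta')^t\}\]
belongs to $A$ and contains $d$. As $2^\eta<\delta'$, there is $Q$ with $Q(z)=Q$ for most $z$. Since $Q$ is a nonempty member of $A\prec\sH$, there is $t\in Q\cap A\subseteq I$. For this $t$ we have $\zeta_t\neq\zeta'_t$.

Now \eqref{eq:small} and \eqref{eq:arith} give
\[\rho^{+\nu+2}=|D''|\leq(\rho^{+\nu})^{\eta}\leq(\rho^{+\nu+1})^\rho=\rho^{+\nu+1},\]
which is absurd.
\end{proof}

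This yields the covering theorem.

\begin{theorem}\label{thm:cover}
Assume one of the following:
\begin{enumerate}
\item\label{hyp1} $\delta$ is strongly compact and there is a proper class of strongly compact cardinals,
\item\label{hyp2} $\delta$ is extendible.
\end{enumerate}
Then every inner model of $\ZFC$ that is cardinal correct above $\delta$ has the $\delta$-cover property.
\end{theorem}

\begin{proof}
Let $W$ be such a model and let $x$ be a set of ordinals with $|x|<\delta$. Pick a cardinal $\kappa\geq\delta$ with $x\subseteq\kappa$.

Under (\ref{hyp1}), we can choose a sequence $(\delta_\xi:\xi<\kappa^+)$ as in Notation~\ref{not:main}. By Proposition~\ref{prop:main}, $x$ is a subset of the $\delta$-thread $A$, so $x$ is $\delta$-covered.

Under (\ref{hyp2}), take $\alpha>\kappa$ and an elementary embedding $j:V_\alpha\to V_\beta$ with critical point $\delta$ and $j(\delta)>\alpha$. An extendible cardinal is supercompact and a limit of supercompact cardinals \cite[Section 23]{Kanamori}. So $V_\delta$, and hence $V_{j(\delta)}$, has a proper class of strongly compact cardinals. As $j(\delta)$ is inaccessible, $\delta$ is strongly compact in $V_{j(\delta)}$, and the first case applies in $V_{j(\delta)}$ to the inner model $W\cap V_{j(\delta)}$.
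\end{proof}

\begin{corollary}
Let $\delta$ be as in Theorem~\ref{thm:cover}. An inner model of $\ZFC$ that has the same cardinals and the same bounded subsets of $\delta$ as $V$ contains every sequence of ordinals of length less than $\delta$.
\end{corollary}

\section{Cofinalities under Martin's Maximum}\label{S.MM}

To use threads at $\omega_2$, we need to know that $W$ computes the cofinalities $\omega$ and $\omega_1$ correctly. Viale showed, under $\PFA$, that an inner model with the same cardinals is correct about cofinality $\omega$. Under $\MM$, he showed that no strong limit cardinal which is regular in such a model has cofinality $\omega_1$ (see \cite{VialeCP,VialeBSL}). We need the second result without the strong limit assumption.

The tool is a Namba-style game. The following lemma is the simplest case of the argument of Foreman and Magidor \cite{FM} that underlies the forcings of \cite{DV}; see also \cite{Velickovic}.

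\begin{definition}
Let $\omega_1<\theta<\chi$ be regular cardinals, let $\fB$ be a Skolemized expansion of $(H_\chi,\in,\theta)$ in a countable language, and let $i<\omega_1$. In round $n<\omega$ of the game $\mathbf{G}_i(\fB)$, $\PI$ plays an ordinal $\sigma_n<\theta$ and $\PII$ answers with an ordinal $\tau_n$ such that $\sigma_n<\tau_n<\theta$. $\PII$ wins if
\[\Hull^{\fB}(i\cup\{\tau_n:n<\omega\})\cap\omega_1=i.\]
\end{definition}

\begin{lemma}[Winning lemma, \cite{FM}]\label{lem:win}
$\PII$ has a winning strategy in $\mathbf{G}_i(\fB)$ for club many $i<\omega_1$.
\end{lemma}

\begin{proof}
The games are closed for $\PII$, hence determined. Suppose that $S\subseteq\omega_1$ is stationary and that $\Sigma_k$ is a winning strategy for $\PI$ in $\mathbf{G}_k(\fB)$, for every $k\in S$. We regard each $\Sigma_k$ as a function from $\theta^{<\omega}$ to $\theta$. Take a countable elementary submodel $M$ of a large enough $H_{\chi'}$ that contains $\fB$ and $(\Sigma_k:k\in S)$ and satisfies $i=M\cap\omega_1\in S$. Let $\PII$ play
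\[\tau_n=\sup\{\Sigma_k(\tau_0,\dots,\tau_{n-1}):k\in S\}+1.\]
These moves are legal against $\Sigma_i$ and they belong to $M$. So they defeat $\Sigma_i$, a contradiction.
\end{proof}

The first part of the next proof is a simple instance of the outside guessing of clubs in \cite{DzamonjaShelah}.

\begin{proposition}\label{prop:omega1}
Assume $\MM$. Suppose that $\gamma>\omega_2$ is a cardinal that is regular in $W$, and that $\gamma^+=(\gamma^+)^W$. Then $\cof(\gamma)\neq\omega_1$.
\end{proposition}

\begin{proof}
Suppose that $(\gamma_i:i<\omega_1)$ is increasing and cofinal in $\gamma$, and let $\theta=\gamma^+$. Working in $W$, fix injections $e_\alpha:\alpha\to\gamma$ for $\alpha<\theta$, and clubs $C_\beta\subseteq\beta$ of order type at most $\gamma$ for limit $\beta<\theta$. For limit $\beta<\theta$ and $\xi<\gamma$, let
\[g_\beta(\xi)=\sup\{e_\alpha(\zeta)+1:\ \alpha\in C_\beta,\ \otp(C_\beta\cap\alpha)\leq\xi,\ \zeta<\alpha,\ e_\beta(\zeta)<\xi\}.\]
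As $\gamma$ is regular in $W$, we have $g_\beta:\gamma\to\gamma$. For the same reason, for every $\beta<\theta$ there is $g^*_\beta:\gamma\to\gamma$ that dominates each $g_\alpha$ with $\alpha\leq\beta$ on a tail of $\gamma$.

In $V$, associate to $\beta$ the function from $\omega_1$ to $\omega_1$ that sends $i$ to the least $k$ with $g^*_\beta(\gamma_i)\leq\gamma_k$. Since $2^{\omega_1}=\omega_2<\theta$, unboundedly many $\beta$ yield the same function. So there is $B:\omega_1\to\gamma$ such that for every limit $\beta<\theta$,
\begin{equation}\label{eq:B}
g_\beta(\gamma_i)\leq B(i)\qquad\text{for all sufficiently large }i<\omega_1.
\end{equation}

Let $\cX$ be the set of all countable $N\prec H_\chi$ with $\theta\in N$ such that, for $\alpha=\sup(N\cap\theta)$,
\[(\exists\zeta\in N\cap\theta)\quad e_\alpha(\zeta)\geq B(N\cap\omega_1).\]

We claim that $\cX$ is projective stationary. Let $\fB$ be a structure as above and let $S\subseteq\omega_1$ be stationary. By the Winning lemma, there are $i\in S$ and a winning strategy $\Sigma$ for $\PII$ in $\mathbf{G}_i(\fB)$. Take an elementary submodel $M$ of a large enough $H_{\chi'}$ such that $\gamma\cup\{\gamma,\fB,\Sigma\}\subseteq M$ and $\alpha=M\cap\theta$ is an ordinal below $\theta$ of cofinality $\omega$.

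The set of possible first answers of $\Sigma$ is unbounded in $\theta$ and belongs to $M$, so it has $\gamma$ elements below $\alpha$. Fewer than $\gamma$ ordinals $\zeta<\alpha$ satisfy $e_\alpha(\zeta)<B(i)$. Hence $\PI$ can open with some $\sigma_0<\alpha$ whose answer $\tau_0$ satisfies $e_\alpha(\tau_0)\geq B(i)$. Let $\PI$ continue with a cofinal sequence in $\alpha$. All answers $\tau_n$ of $\Sigma$ lie in $M$. So $N=\Hull^\fB(i\cup\{\tau_n:n<\omega\})$ satisfies $N\cap\omega_1=i$ and $\sup(N\cap\theta)=\alpha$, and $\tau_0$ witnesses that $N\in\cX$. This proves the claim.

By Fact~\ref{fact:MM}, $\cX$ contains a continuous $\in$-chain $(N_i:i<\omega_1)$. Let $\beta_i=\sup(N_i\cap\theta)$ and $\beta=\sup_i\beta_i$. For each $i$, both $\otp(C_\beta\cap\beta_i)$ and $\sup e_\beta[N_i\cap\theta]$ are less than $\gamma$. By continuity and \eqref{eq:B}, there are therefore club many $i$ such that:
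\begin{itemize}
\item $N_i\cap\omega_1=i$,
\item $\beta_i\in C_\beta$ and $\otp(C_\beta\cap\beta_i)\leq\gamma_i$,
\item $e_\beta[N_i\cap\theta]\subseteq\gamma_i$,
\item $g_\beta(\gamma_i)\leq B(i)$.
\end{itemize}
For such $i$ and every $\zeta\in N_i\cap\theta$, the definition of $g_\beta$ gives $e_{\beta_i}(\zeta)<g_\beta(\gamma_i)\leq B(i)$. This contradicts $N_i\in\cX$.
\end{proof}

\begin{corollary}\label{cor:MMthread}
Assume $\MM$ and let $W$ have the same cardinals as $V$. Then $\cof^W(\beta)=\cof(\beta)$ whenever $\cof(\beta)\leq\omega_1$. Moreover, $D_\theta$ is an $\omega_2$-thread for every successor cardinal $\theta\geq\omega_2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cof} with $\delta=\omega_2$ and Proposition~\ref{prop:omega1}, every $W$-regular $\gamma\geq\omega_2$ has cofinality at least $\omega_2$. This gives the first statement. The second then follows from the Reflection lemma.
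\end{proof}

\section{An application to the conjecture of Caicedo and Veli\v{c}kovi\'c}\label{S.CV}

It remains to bring the cover property down from $\delta$ to $\omega_2$. For this we use once more that a gap in a hull reappears as a gap among the cardinals of a higher interval. The domination argument below is the one familiar from Shelah's construction of J\'onsson algebras on successors of singular cardinals \cite{Shelah}.

\begin{proposition}\label{prop:down}
Assume $\MM$ and let $\delta$ be strongly compact. If $W$ has the same cardinals as $V$ and has the $\delta$-cover property, then $W$ has the $\omega_2$-cover property.
\end{proposition}

\begin{proof}
Let $x\subseteq W$ have size at most $\omega_1$. By the $\delta$-cover property, after applying an injection from $W$ we may assume that $x\subseteq\mu$, where $\mu<\delta$ is an uncountable cardinal with $\cof^W(\mu)=\omega$. Let
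\[\lambda=\delta^{+\mu},\qquad T=\Hull(D_{\lambda^+}\cup\{\delta,\mu\}).\]
By Corollary~\ref{cor:MMthread}, $T$ is an $\omega_2$-thread. So it suffices to prove that $\mu\subseteq T$. Note that $T$ is cofinal in $\mu$.

Let $\Pi=\big(\prod_{\alpha<\mu}\delta^{+\alpha+1}\big)^W$. The ordinals $\sup(T\cap\delta^{+\alpha+1})$, for $\alpha<\mu$, form a set of size less than $\delta$. Covering this set, we find $h\in\Pi$ such that
\begin{equation}\label{eq:h}
h(\alpha)>\sup(T\cap\delta^{+\alpha+1})\qquad\text{whenever $T$ is bounded in $\delta^{+\alpha+1}$}.
\end{equation}
By Fact~\ref{fact:sc}, $|\Pi|\leq\lambda^+$. By \ref{H3}, it follows that $\Pi\subseteq\Hull(T\cup\lambda)$. So there are $f:\lambda\to\Pi$ in $T$ and $\alpha_0\in T\cap\mu$ such that $h\in f[\delta^{+\alpha_0}]$. For $\alpha\in T\cap[\alpha_0,\mu)$, the ordinal
\[\sup\{f(\zeta)(\alpha):\zeta<\delta^{+\alpha_0}\}\]
belongs to $T\cap\delta^{+\alpha+1}$ and is at least $h(\alpha)$. In view of \eqref{eq:h},
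\begin{equation}\label{eq:unb}
T\text{ is unbounded in }\delta^{+\alpha+1}\qquad\text{for all }\alpha\in T\cap[\alpha_0,\mu).
\end{equation}

Suppose that some $\beta\in[\alpha_0,\mu)$ does not belong to $T$, and let $\beta^*<\mu$ be the least ordinal in $T$ above $\beta$. Every $\zeta\in T\cap[\delta,\delta^{+\beta^*})$ has cardinality $\delta^{+\alpha}$ for some $\alpha\in T\cap\beta^*\subseteq\beta$. Hence $T\cap\delta^{+\beta^*}\subseteq\delta^{+\beta}$. For every $\zeta\in T\cap\delta^{+\beta^*+1}$, the hull $T$ contains an injection of $\zeta$ into $\delta^{+\beta^*}$, so $|T\cap\zeta|\leq\delta^{+\beta}$. Therefore
\[\otp(T\cap\delta^{+\beta^*+1})\leq\delta^{+\beta+1}<\delta^{+\beta^*+1},\]
contrary to \eqref{eq:unb}.

Thus $[\alpha_0,\mu)\subseteq T$. Every $\xi<\mu$ is definable from $\alpha_0$ and $\alpha_0+\xi$, so $\mu\subseteq T$.
\end{proof}

\begin{theorem}\label{thm:CV}
Assume $\MM$, and assume that there is an extendible cardinal or a proper class of strongly compact cardinals. Let $W$ be an inner model of $\ZFC$ with the same cardinals as $V$. Then:
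\begin{enumerate}
\item\label{CV1} every set of ordinals of size $\aleph_1$ is contained in a set of size $\aleph_1$ that belongs to $W$,
\item\label{CV2} if $W$ satisfies $\BPFA$, then $W$ contains every $\omega_1$-sequence of ordinals.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds under either large cardinal hypothesis.
\end{theorem}

\begin{proof}
Statement (\ref{CV1}) follows from Theorem~\ref{thm:cover} and Proposition~\ref{prop:down}. For (\ref{CV2}), use pairing to code a given $\omega_1$-sequence by a set $x$ of ordinals of size $\aleph_1$. By (\ref{CV1}), there is an injection $g\in W$ with domain $\omega_1$ and $x\subseteq\ran(g)$. By Fact~\ref{fact:CV}, $g^{-1}[x]\in W$, and hence $x\in W$.
\end{proof}

\section{The hypotheses}

We close with two remarks on the assumptions of Theorem~\ref{thm:cover}.

For $\mathrm{HOD}$ and an extendible cardinal $\delta$, the $\delta$-cover property already follows from correctness about successors of singular cardinals above $\delta$, by Woodin's dichotomy \cite{WDR}. For general inner models this weaker form of correctness is not enough.

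\begin{proposition}
Assume $\GCH$, and let $\kappa$ be a measurable cardinal above the uncountable regular cardinal $\delta$. Let $W$ be the $\omega$-th iterated ultrapower of $V$ by a normal measure on $\kappa$. Then $(\lambda^+)^W=\lambda^+$ for every singular cardinal $\lambda$, but $W$ does not have the $\delta$-cover property.
\end{proposition}

\begin{proof}
Let $j:V\to W$ be the iteration map. The critical sequence is cofinal in $j(\kappa)$, which is regular in $W$, so it is not $\delta$-covered.

The statement on successors is clear for $\lambda<\kappa$. If $\lambda>\kappa$ is singular, then $j[\lambda]\subseteq\lambda$ by $\GCH$. So $X\mapsto j(X)\cap\lambda$ is an injection from the subsets of $\lambda$ in $V$ to those in $W$. As $W$ satisfies $\GCH$, this gives $(\lambda^+)^W=\lambda^+$.
\end{proof}

Finally, the strongly compact cardinals above $\kappa$ are essential to our argument, in the Bounding lemma and in the gluing of Proposition~\ref{prop:main}. We do not know whether a single strongly compact cardinal suffices for Theorem~\ref{thm:cover}, and we do not know whether Conjecture~\ref{conj} follows from $\MM$ alone.

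\end{document}
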